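\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[Clusters and seeds]{Clusters and seeds in Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Marsh, Reiten and Todorov proved that a seed of an acyclic cluster algebra is determined by its cluster. We show that a single integer vector is enough: for any term order, a seed is determined by the leading exponent of the product of its cluster variables. This holds in all cluster algebras without coefficients and in all Laurent phenomenon algebras. We then find how much is determined by a part of a cluster. In a Laurent phenomenon algebra of rank $n$, the seeds containing $m$ given variables are connected by mutations fixing these variables if $m\geq n-2$, and this can fail for every $m$ with $1\leq m\leq n-3$. We also obtain that the cluster monomials of any Laurent phenomenon algebra are linearly independent, and that in finite type the exchange graph is the graph of a simple polytope.
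\end{abstract}

\maketitle

\section*{Introduction}

A cluster algebra \cite{fz1} is built from seeds, each consisting of a cluster of $n$ variables and a rule for exchanging them. Fomin and Zelevinsky conjectured that the cluster determines the seed \cite{fz2}, and more generally that the seeds containing given cluster variables form a connected part of the exchange graph (see \cite[Conjecture 4.14]{fzn}). Buan, Marsh, Reiten and Todorov \cite{bmrt} proved the first statement for acyclic quivers without coefficients. Their method was to recover an exceptional module from the denominator of a cluster variable.

Both statements are now known for cluster algebras. For skew-symmetrizable matrices see Gekhtman--Shapiro--Vainshtein \cite{gsv} and Cao--Li \cite{cl}, and for totally sign-skew-symmetric matrices see Liu \cite{liu} and Pan \cite{pan}. The statements also make sense for the Laurent phenomenon algebras (LP algebras) of Lam and Pylyavskyy \cite{lp}, in which the exchange binomials are replaced by arbitrary irreducible polynomials. There the first was proved by Du and Li \cite{dl}, while the second, as far as we know, has been open.

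This paper has two aims. The first is to show that a seed is determined by the leading exponent of the product of its cluster variables, taken in any cluster and for any term order. Leading exponents take over the role played in \cite{bmrt} by denominators, which in general do not even separate cluster variables \cite{fei}. The second aim is to settle the connectedness question for LP algebras. We prove connectedness when at least $n-2$ variables are prescribed, and for any set of variables in finite type. We also show that the bound $n-2$ is best possible. In particular the conjecture holds for LP algebras of rank at most three, and fails in every higher rank.

For cluster algebras with principal coefficients and suitable term orders, leading exponents are $g$-vectors, and the fan which they span is well known \cite{ghkk,liu,pan}. For other term orders, the closest result in the skew-symmetrizable case is the valuative independence of theta functions \cite{cmmm}, which rests on positive scattering diagrams. Our proof that leading exponents separate cluster monomials is modelled on an argument of Cao \cite{cao}. He compares Newton polytopes in different clusters, and obtains the conjectured linear independence of cluster monomials for those LP algebras whose mutations are subtraction-free. We use valuations of maximal rank in place of positivity. This removes his hypothesis, and only one vertex of the polytope is needed. Leading exponents are also used in \cite{r3} to study the exchange polytopes of LP algebras of rank three. We obtain such a polytope for every LP algebra of finite type.

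\section{Background}

In this section we fix the setting and state the results which we quote. Throughout, $S$ is a unique factorization domain containing $\Z$, with field of fractions $K$, and $\F$ is a field of rational functions in $n$ variables over $K$. Two elements of $\F$ are {\em associated} if they differ by a unit of $S$.

\subsection{Cluster algebras}\label{ca}
By a cluster algebra we mean one without coefficients, given by any totally sign-skew-symmetric matrix \cite{fz1}. Here $S=\Z$, and the exchange relations are
$$x_kx_k'=\prod_{b_{jk}>0}x_j^{b_{jk}}+\prod_{b_{jk}<0}x_j^{-b_{jk}}.$$
Cluster variables are positive at $(1,\dots,1)$, so associated cluster variables are equal. We use that two seeds with the same cluster are equal up to renumbering. This is \cite{gsv} in the skew-symmetrizable case. In general it is \cite[Theorem 1.1]{liu}, whose hypothesis is verified in \cite[Section 6]{pan}. It is not used for our results on LP algebras.

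\subsection{Laurent phenomenon algebras}
We follow \cite{lp}. A {\em seed} consists of a {\em cluster} $x_1,\dots,x_n$ of free generators of $\F$ over $K$, and irreducible elements $F_1,\dots,F_n$ of $S[x_1,\dots,x_n]$, such that no $F_k$ is divisible by a variable and $F_k$ does not involve $x_k$. Fix $k$. For $j\neq k$, let $a_j$ be the multiplicity of $F_j$ as a factor of the Laurent polynomial $F_k|_{x_j\leftarrow F_j/x}$, where $x$ is a new indeterminate. Put
$$\hat F_k=F_k\Big/\prod_{j\neq k}x_j^{a_j}.$$

\begin{lem}\label{hat}
If $F_j$ involves $x_k$, then $a_j=0$. If $F_k$ does not involve $x_j$, then $a_j=1$ when $F_j$ and $F_k$ are associated, and $a_j=0$ otherwise.
\end{lem}

\begin{proof}
If $a_j>0$, then $F_j$ divides $F_k|_{x_j=0}$, which is a non-zero polynomial not involving $x_k$. This gives the first claim. The second holds since $F_j$ and $F_k$ are irreducible.
\end{proof}

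The {\em mutation} $\mu_k$ replaces $x_k$ by $x_k'=\hat F_k/x_k$. The polynomials not involving $x_k$, among them $F_k$, are kept. If $F_j$ involves $x_k$, put $Q=\hat F_k|_{x_j=0}$. To get the new $F_j$, substitute $Q/x_k'$ for $x_k$ in $F_j$, remove all factors in common with $Q$, and multiply by a Laurent monomial so as to obtain a polynomial not divisible by any variable.

Seeds are considered up to renumbering, and up to replacing the $x_i$ and the $F_i$ by associated elements. Mutation then takes seeds to seeds and is an involution \cite[Sections 2 and 3]{lp}. The seeds reached from a given one are the seeds of an {\em LP algebra} of rank $n$, and the members of their clusters are its {\em cluster variables}. Skew-symmetrizable cluster algebras with principal coefficients are examples \cite[Section 4]{lp}.

\subsection{Common features}
Let $\A$ be a cluster algebra or an LP algebra. Its {\em exchange graph} $\G$ has the seeds as vertices and the mutations as edges. It is connected, and $\A$ is of {\em finite type} if $\G$ is finite. A {\em cluster monomial} is a monomial in the variables of one cluster. We identify associated cluster variables, and associated cluster monomials. For a seed $t$ with cluster $x_1,\dots,x_n$, let $L_t=S[x_1^{\pm1},\dots,x_n^{\pm1}]$. The following two properties hold.
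\begin{itemize}
\item[(E)] The mutation $\mu_k$ replaces $x_k$ by an element $x_k'$ such that $x_kx_k'$ is a non-zero non-unit of $S[x_j^{\pm1}\mid j\neq k]$.
\item[(L)] Every cluster variable lies in $L_t$, for every seed $t$.
\end{itemize}
Property (E) is clear from the definitions. Property (L) is the Laurent phenomenon, see \cite[Theorem 3.1]{fz1} and \cite[Theorem 5.1]{lp}.

\section{The problem and the results}

There are two ways of asking for more than that a cluster determines its seed. One may keep less information about each variable, or one may keep fewer variables.

For the first, fix any cluster and any total order on $\Z^n$ compatible with addition. The {\em leading exponent} $g(f)\in\Z^n$ of a non-zero Laurent polynomial $f$ in this cluster is the smallest exponent occurring in $f$. For a seed $t$, let $C_t\subseteq\R^n$ be the cone spanned by the leading exponents of its cluster variables.

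\begin{thm}\label{thm1}
Let $\A$ be a cluster algebra or an LP algebra. For every choice of cluster and order we have the following.
\begin{itemize}
\item[(a)] Different cluster monomials have different leading exponents.
\item[(b)] A seed with cluster $z_1,\dots,z_n$ is determined by the vector $g(z_1\cdots z_n)$.
\item[(c)] The leading exponents of the variables of a cluster form a basis of $\Z^n$. For any seeds $s$ and $t$, the cone $C_s\cap C_t$ is spanned by the leading exponents of their common variables. Thus the cones $C_t$ and their faces form a fan.
\end{itemize}
\end{thm}

For the second, let $X$ be a subset of a cluster, and let $\G_X$ be the full subgraph of $\G$ on the seeds whose cluster contains $X$. Its edges are the mutations at variables outside $X$. To say that $\G_X$ is connected is to say that $X$ determines a seed up to such mutations. For $|X|=n$ this means that the cluster determines the seed.

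\begin{thm}\label{thm2}
\begin{itemize}
\item[(a)] Let $X$ be a subset of a cluster in an LP algebra of rank $n$. If $|X|\geq n-2$, or if $\G_X$ has a finite connected component, then $\G_X$ is connected.
\item[(b)] Whenever $1\leq m\leq n-3$, there is an LP algebra of rank $n$ and an $m$-element subset $X$ of a cluster such that $\G_X$ is not connected.
\end{itemize}
\end{thm}

So $m$ variables determine a seed up to mutations fixing them, in all LP algebras of rank $n$, if and only if $m=0$ or $m\geq n-2$. Theorem \ref{thm1} also has the following consequence.

\begin{cor}\label{cor}
The cluster monomials of an LP algebra are linearly independent over $K$. If the algebra is of finite type, then the fan of Theorem \ref{thm1} is the normal fan of a simple $n$-dimensional polytope, whose graph is the exchange graph.
\end{cor}

\section{Order valuations}

In this section $\A$ is a cluster algebra or an LP algebra. By an {\em order valuation} we mean a valuation $v\colon\F^{\times}\to\Lambda$, trivial on $K$, with values in a totally ordered abelian group $\Lambda$, such that the values of the variables of some cluster form a $\Z$-basis of $\Lambda$. For any cluster and any order on $\Z^n$, the leading exponent extends to an order valuation. The point of the definition is that it does not depend on the cluster.

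\begin{lem}\label{basis}
Let $v$ be an order valuation and let $x_1,\dots,x_n$ be any cluster.
\begin{itemize}
\item[(a)] The values $v(x_1),\dots,v(x_n)$ form a basis of $\Lambda$.
\item[(b)] The terms of a non-zero Laurent polynomial $f$ in $x_1,\dots,x_n$ have distinct values, and $v(f)$ is the least of these.
\item[(c)] For each $k$ we have $v(x_k)+v(x_k')\in\sum_{j\neq k}\Z v(x_j)$.
\end{itemize}
\end{lem}

\begin{proof}
For a given cluster, (a) implies (b), and (b) implies (c) by (E). Then (a) and (c) give (a) for the adjacent clusters. Since $\G$ is connected, the lemma follows.
\end{proof}

\begin{lem}\label{unit}
If a cluster variable $z$ is a unit of $L_t$, then it belongs to the cluster of $t$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the cluster of $t$. Then $z$ is associated to a Laurent monomial $x^b$, and $b\neq0$. If $b_k<0$, then $z\in L_{\mu_kt}$ would force $x_kx_k'$ to be invertible in $S[x_j^{\pm1}\mid j\neq k]$, contrary to (E). So $z$ is associated to a non-constant monomial, with non-negative exponents, in the cluster of $t$.

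Let $s$ be a seed containing $z$. Each $x_i$ with $b_i>0$ divides $z$ in $L_s$ by (L), and is therefore a unit of $L_s$. By the first paragraph it is associated to a monomial of some degree $e_i\geq1$ in the cluster of $s$. Comparing degrees gives $\sum b_ie_i=1$, so $z$ is associated to one of the $x_i$.
\end{proof}

The following is the main step.

\begin{prop}\label{key}
Let $u$ and $u'$ be monomials in the clusters of the seeds $t$ and $t'$, and assume that $v(u)=v(u')$ for one order valuation $v$. Then $u$ and $u'$ are associated, and each variable occurring in $u$ or $u'$ belongs to both clusters.
\end{prop}

\begin{proof}
Expand $u'$ in the cluster of $t$, using (L). By Lemma \ref{basis} one of the terms has value $v(u)$, and this term is $cu$ with $0\neq c\in S$. Applying Lemma \ref{basis}(b) to the same expansion, we get $v'(u')\leq v'(u)$ for {\em every} order valuation $v'$. Interchanging the two seeds gives the opposite inequality. Hence $v'(u')=v'(u)$ for all $v'$.

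Take for $v'$ the leading exponent in the cluster of $t$, first for some order and then for the opposite order. We see that $cu$ is both the smallest and the largest term of $u'$, so $u'=cu$. By symmetry $c^{-1}\in S$. Thus $u'$ is a unit of $L_t$, and by (L) so is each variable occurring in $u'$. These variables belong to the cluster of $t$ by Lemma \ref{unit}. The same argument applies to $u$.
\end{proof}

The next lemma is due to Du and Li \cite{dl} for LP algebras. We include the short argument.

\begin{lem}\label{same}
Two seeds with the same cluster are equal.
\end{lem}

\begin{proof}
For cluster algebras see Section \ref{ca}. Let $t$ and $t'$ be seeds of an LP algebra with cluster $x_1,\dots,x_n$, and with polynomials $F_k$ and $G_k$ respectively. The new variables of $\mu_kt$ and $\mu_kt'$ have ratio $\hat F_k/\hat G_k$, which lies in $L_{\mu_kt'}$ by (L). Hence $G_k$ divides $F_k$ in $S[x_j^{\pm1}\mid j\neq k]$. Both are irreducible polynomials not divisible by any variable, so they are associated.
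\end{proof}

\section{Proof of the main results}

In this section we prove Theorem \ref{thm1}, Theorem \ref{thm2}(a) and Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (a) is contained in Proposition \ref{key}. If the products of two clusters have the same leading exponent, then the clusters are equal by the same proposition, and (b) follows from Lemma \ref{same}.

The first claim in (c) is Lemma \ref{basis}(a). It shows that a lattice point of $C_s\cap C_t$ is the leading exponent of a monomial in the cluster of $s$, and also of one in the cluster of $t$. By Proposition \ref{key} these monomials involve only common variables. Since the rational cone $C_s\cap C_t$ is spanned by its lattice points, (c) follows.
\end{proof}

Now let $X$ be a subset of a cluster and let $v\colon\F^\times\to\Lambda$ be an order valuation. Let $\Lambda_X$ be the quotient of $\Lambda$ by the subgroup generated by $v(X)$, and let $w\colon\F^\times\to\Lambda_X$ be the induced map. For $s$ in $\G_X$, the elements $w(z)$, with $z$ a variable of $s$ outside $X$, form a basis of $\Lambda_X$. Denote by $\bar C_s$ the cone which they span in $\Lambda_X\otimes\R$.

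\begin{lem}\label{cover}
\begin{itemize}
\item[(a)] Let $s$ and $t$ be in $\G_X$, and let $u$ be the product of the variables of $t$ outside $X$. If $w(u)\in\bar C_s$, then $s=t$.
\item[(b)] If $\G'$ is a finite component of $\G_X$, then the cones $\bar C_s$ with $s$ in $\G'$ cover $\Lambda_X\otimes\R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $w(u)=w(u')$ for a monomial $u'$ in the cluster of $s$. Hence $v(uM)=v(u'M')$ for some monomials $M$ and $M'$ in $X$. By Proposition \ref{key} all variables of $t$ belong to $s$, and Lemma \ref{same} applies.

(b) By Lemma \ref{basis}(c), each facet of one of these cones is also a facet of another one, lying on the opposite side. Remove from $\Lambda_X\otimes\R$ the finitely many faces of codimension at least two. What remains is connected and dense, and the union of the cones meets it in a non-empty set which is both open and closed in it. So the union is dense. Being closed, it is the whole space.
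\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
By Lemma \ref{cover}, a finite component of $\G_X$ contains every seed of $\G_X$. This also settles the case $|X|\geq n-1$, where a component has at most two vertices.

Assume that $|X|=n-2$. Let $\G'$ be a component of $\G_X$, and let $t$ be any seed of $\G_X$, with cluster $\{u_1,u_2\}\cup X$. Put $u=u_1u_2$ and $E=K(X)$. Let $v$ be the leading exponent in the cluster of $t$ for the lexicographic order, with $u_1$ and $u_2$ listed first. Then $\Lambda_X=\Z^2$ is ordered lexicographically, $w$ is a valuation which is trivial on $E$, and
$$w(u)>0.$$
If $\{z,z'\}\cup X$ is a cluster, then $w(z),w(z')$ is a basis of $\Z^2$. So the value under $w$ of a Laurent polynomial in $z,z'$ over $E$ is the least value of its terms. By Lemma \ref{cover}(a) it is enough to find $s$ in $\G'$ with $w(u)\in\bar C_s$. We distinguish two cases.

\medskip
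\noindent CASE I.

\noindent Assume that $\G'$ contains a seed $s$, with variables $z_1,z_2$ outside $X$ and corresponding polynomials $F_1,F_2$, such that $F_1$ does not involve $z_2$.

If $F_1$ and $F_2$ are associated, then $\hat F_1\in Ez_2^{-1}$ and $\hat F_2\in Ez_1^{-1}$ by Lemma \ref{hat}. The new variables of $\mu_1s$ and $\mu_2s$ then both have value $-w(z_1)-w(z_2)$. Hence the cones of $s$, $\mu_1s$ and $\mu_2s$ cover the plane.

If they are not associated, then $\hat F_1\in E$ by Lemma \ref{hat}. The same is true in $\mu_2s$, where $F_1$ and $F_2$ are unchanged. So in both seeds $\mu_1$ replaces $z_1$ by a variable of value $-w(z_1)$. The cones of $s$ and $\mu_1s$ cover one of the half-planes bounded by $\R w(z_1)$, and by Lemma \ref{basis}(c) those of $\mu_2s$ and $\mu_1\mu_2s$ cover the other.

\medskip
\noindent CASE II.

\noindent Assume that there is no such seed. Mutating alternately, in both directions, we get variables $z_m$ for $m\in\Z$ and seeds $s_m$ in $\G'$ with cluster $\{z_m,z_{m+1}\}\cup X$. By Lemma \ref{hat}, and since exchange polynomials are not divisible by variables, we have
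$$z_{m-1}z_{m+1}=P_m(z_m),$$
where $P_m$ is a polynomial over $E$ with $P_m(0)\neq0$. No $w(z_m)$ is zero.

Suppose first that $w(z_m)>0$ for some $m$. Then $w(z_{m-1})+w(z_{m+1})=0$, so one of these two values is also positive. After shifting the indices we have $w(z_1)>0$ and $w(z_2)>0$, and hence $w(z_0)=-w(z_2)$ and $w(z_3)=-w(z_1)$. The cones of $s_0$, $s_1$ and $s_2$ therefore contain all elements $pw(z_1)+qw(z_2)$ except those with $p,q<0$. Since $w(u)>0$, one of them contains $w(u)$, as desired.

It remains to exclude that $\omega_m=-w(z_m)$ is positive for all $m$. The Laurent expansions of $u$ in $s_{m-1}$ and in $s_m$ are related by
$$u=\sum_i f_i(z_m)\,z_{m-1}^{\,i}=\sum_i f_i(z_m)P_m(z_m)^i\,z_{m+1}^{-i},$$
where the $f_i$ are Laurent polynomials over $E$. As $P_m(0)\neq0$, the lowest exponent of $z_m$ is the same in the two expansions. Call it $-d_m$. The formula also shows that the highest exponent of $z_{m-1}$ in the first expansion is $d_{m+1}$, and that the highest exponent of $z_{m+1}$ in the second is $d_{m-1}$.

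Thus the first expansion contains a monomial $z_{m-1}^{d_{m+1}}z_m^q$ with $q\geq-d_m$. Its value is at least $w(u)>0$, so $d_{m+1}\omega_{m-1}+q\omega_m<0$. Treating the second expansion in the same way, we obtain for all $m$
\begin{equation}\label{ineq}
d_{m+1}\omega_{m-1}<d_m\omega_m\qquad\text{and}\qquad d_{m-1}\omega_{m+1}<d_m\omega_m.
\end{equation}

If $d_m\leq0$ for some $m$, then $d_{m+1}<0$ by \eqref{ineq}. Then $u$ is a polynomial in $z_m$ and $z_{m+1}$ over $E$, which contradicts $w(u)>0$. So all $d_m$ are positive integers, and after shifting the indices we may assume that $d_0$ is the smallest. Now \eqref{ineq} gives
\begin{gather*}
d_1\omega_{-1}<d_0\omega_0\leq d_2\omega_0<d_1\omega_1,\\
d_{-1}\omega_1<d_0\omega_0\leq d_{-2}\omega_0<d_{-1}\omega_{-1}.
\end{gather*}
Hence $\omega_{-1}<\omega_1$ and $\omega_1<\omega_{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
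Laurent polynomials with distinct leading exponents are linearly independent, so the first claim follows from Theorem \ref{thm1}(a).

Assume that $\G$ is finite. The fan is complete by Lemma \ref{cover}(b) with $X$ empty. By Theorem \ref{thm1} its maximal cones correspond to the seeds, and its cones of codimension one to the edges of $\G$. Consider an edge $e$, with exchange relation $x_kx_k'=\hat F_k$ in the cluster $x_1,\dots,x_n$. Let $x^b$ be the monomial of $\hat F_k$ on which the valuation $g$ is least, so that
$$g(x_k)+g(x_k')=\sum_{j\neq k}b_jg(x_j).$$
For a real function $f$ on the set of cluster variables, put
$$\delta_e(f)=f(x_k)+f(x_k')-\sum_{j\neq k}b_jf(x_j).$$
A complete simplicial fan is the normal fan of a simple polytope if it carries a function which is linear on each cone and strictly convex across each cone of codimension one \cite[Lemma 2.1]{cfz}. So we need an $f$ with $\delta_e(f)>0$ for all $e$.

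If $v$ is an order valuation with $\Lambda\subseteq\R$, then $\delta_e(-v)=v(x^b)-v(\hat F_k)\geq0$ for every edge $e$, by Lemma \ref{basis}(b). If $\hat F_k$ has at least two terms, give $x_1,\dots,x_n$ real weights, linearly independent over $\mathbb Q$, for which $x^b$ is not the monomial of least weight in $\hat F_k$. This defines an order valuation $v_e$ with $\delta_e(-v_e)>0$. If $\hat F_k$ has only one term, then $F_k\in S$ and all $b_j\leq0$, so the constant function $1$ has $\delta_e(1)\geq2$. Hence $f=1-N\sum_ev_e$, with the sum over the edges of the first kind, has the required property for large $N$.
\end{proof}

\section{The bound is sharp}\label{example}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
We first treat $n=4$ and $m=1$. Let $S=\Z[\alpha^{\pm1},\beta^{\pm1}]$, and let $t_1$ be the seed in the first row of the table below. Apply $\mu_3,\mu_4,\mu_1,\mu_2,\mu_3,\mu_4$, in this order. In each of these six steps $\hat F_k=F_k$ by Lemma \ref{hat}. The elements $Q$ in the mutation rule are units times monomials, so the new polynomials are found by substituting and clearing monomials and units. We get the following seeds.
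$$
\begin{array}{c|c|cccc}
 &\text{cluster}&F_1&F_2&F_3&F_4\\ \hline
t_1&a,b,y,z&y+z&y+z&a^2+\alpha b^2&a^2+\beta b^2\\
t_2&a,b,Y,z&\alpha b^2+Yz&a^2+Yz&a^2+\alpha b^2&a^2+\beta b^2\\
t_3&a,b,Y,Z&\beta Y+\alpha Z&Y+Z&a^2+\alpha b^2&a^2+\beta b^2\\
t_4&A,b,Y,Z&\beta Y+\alpha Z&Y+Z&\alpha Z^2+A^2b^2&\beta Y^2+A^2b^2\\
t_5&A,B,Y,Z&\beta Y+\alpha Z&Y+Z&A^2+\alpha B^2&A^2+\beta B^2\\
t_6&A,B,\bar y,Z&\beta B^2+\bar yZ&A^2+\bar yZ&A^2+\alpha B^2&A^2+\beta B^2\\
t_7&A,B,\bar y,\bar z&\bar y+\bar z&\bar y+\bar z&A^2+\alpha B^2&A^2+\beta B^2
\end{array}
$$
The six exchange relations are
\begin{align*}
yY&=a^2+\alpha b^2,& aA&=\beta Y+\alpha Z,& \bar yY&=A^2+\alpha B^2,\\
zZ&=a^2+\beta b^2,& bB&=Y+Z,& \bar zZ&=A^2+\beta B^2.
\end{align*}
They give
\begin{align*}
(y+z)YZ&=a^2(Y+Z)+b^2(\beta Y+\alpha Z)=ab\,(aB+Ab),\\
(\bar y+\bar z)YZ&=A^2(Y+Z)+B^2(\beta Y+\alpha Z)=AB\,(aB+Ab).
\end{align*}
In $t_1$ and in $t_7$ we have $F_1=F_2$. By Lemma \ref{hat}, $\hat F_1$ is $(y+z)/b$ in $t_1$ and $(\bar y+\bar z)/B$ in $t_7$. Hence the seeds $t_0=\mu_1t_1$ and $t_8=\mu_1t_7$ have the same new variable
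$$h=\frac{y+z}{ab}=\frac{aB+Ab}{YZ}=\frac{\bar y+\bar z}{AB}.$$

We claim that $t_0$ and $t_8$ lie in different components of $\G_{\{h\}}$. Give $a$ and $b$ degree $1$, give $y$ and $z$ degree $2$, and give $S$ degree $0$. Then $h$, $Y$ and $Z$ are homogeneous of degree $0$, and the variable $B$ of $t_8$ is homogeneous of degree $-1$. The seed $t_0$ has cluster $h,b,y,z$ and polynomials
$$y+z,\qquad y+z,\qquad z^2+\alpha h^2b^4,\qquad y^2+\beta h^2b^4.$$
Let each symbol $*$ stand for a unit of $S$ times an integer power of $h$. Then $t_0$ has the following property.

\medskip
\noindent{\bf Property} ($\star$): The cluster is $h,x_2,x_3,x_4$, with $x_2,x_3,x_4$ homogeneous of degrees $1,2,2$, and
$$F_2={*}x_3+{*}x_4,\qquad F_3={*}x_4^2+{*}x_2^4,\qquad F_4={*}x_3^2+{*}x_2^4.$$

We check that ($\star$) is preserved by $\mu_k$ for $k=2,3,4$. By Lemma \ref{hat}, $\hat F_k$ is $F_k$ divided by a power of $h$. It is homogeneous of degree $2\deg x_k$, so $x_k'$ has the same degree as $x_k$. For $\mu_2$ we substitute ${*}x_4/x_2'$ for $x_2$ in $F_3$, and ${*}x_3/x_2'$ for $x_2$ in $F_4$. The new polynomials are
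$${*}(x_2')^4+{*}x_4^2\qquad\text{and}\qquad{*}(x_2')^4+{*}x_3^2.$$
For $\mu_3$ we substitute ${*}x_4^2/x_3'$ for $x_3$ in $F_2$, and ${*}x_2^4/x_3'$ for $x_3$ in $F_4$. The new polynomials are
$${*}x_4+{*}x_3'\qquad\text{and}\qquad{*}x_2^4+{*}(x_3')^2.$$
The case of $\mu_4$ is symmetric. So every seed in the component of $t_0$ has property ($\star$), and none of them contains $B$. This proves the claim.

For $n>4$, add to $t_1$ variables $x_5,\dots,x_n$ of degree $0$, and take distinct prime numbers for $F_5,\dots,F_n$. By Lemma \ref{hat} this does not affect the computations above. The added polynomials never change. A mutation $\mu_k$ with $k\geq5$ leaves the first four variables and $F_2,F_3,F_4$ as they are, and produces a variable of degree $0$. So $t_0$ and $t_8$ still lie in different components of $\G_{\{h\}}$. Both contain the $n-3$ variables $h,x_5,\dots,x_n$. We may therefore take for $X$ any $m$ of these which include $h$.
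\end{proof}

\section{Concluding remarks}

The proof of Proposition \ref{key} uses only (E), (L), the connectedness of $\G$, and that $S$ is a domain. Hence parts (a) and (c) of Theorem \ref{thm1} also hold for cluster algebras with coefficients in any semifield $\mathbb P$, with $S=\Z\mathbb P$ and with associated elements identified.

The example in Section \ref{example} was suggested by triangulations of a sphere with two punctures and two orbifold points, with $h$ in the role of the length of a horocycle around one puncture. Once $h$ is fixed only the other puncture is left, and for a closed surface with one puncture the plain and the notched triangulations are not connected by flips \cite{fst}. The corresponding two cluster structures for the Markov quiver were studied by Zhou \cite{zhou}. None of this is needed for the proof.

The example depends on a seed with two equal exchange polynomials, so that $\hat F_1\neq F_1$. We do not know whether all the graphs $\G_X$ are connected for LP algebras in which $\hat F_k=F_k$ for all $k$ in every seed.

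\end{document}
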